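# Sharp constants for the growth of frequently oscillating subharmonic functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Glücksam found, up to unspecified multiplicative constants, the minimal growth of a subharmonic function that oscillates in all but a small proportion of the unit cubes. We find the exact asymptotics in every dimension. The constant is given by a Faber–Krahn constant and the constant of branched transport at the critical exponent. We also remove the smallness assumption: the proportion of oscillating cubes may even tend to zero. As an application, we obtain a necessary and sufficient integral test for the growth of entire functions under translation-invariant probability measures.

## 1. Introduction

### 1.1. Known results

Fix $d\ge2$ and $0<\varepsilon<1$. A *lattice cube* is a half-open axis-parallel cube with vertices in $\mathbb Z^d$. A *unit cube* is a lattice cube of side 1. Write $\ell(Q)$ for the side of $Q$.

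Let $\mathcal H(E)=\inf\sum\ell(R_i)^{d-1}$, the infimum being over covers of $E$ by dyadic cubes. This is comparable to the usual $(d-1)$-dimensional Hausdorff content. If $E$ lies in a unit cube, then $\mathcal H(E)\ge|E|$.

For a subharmonic function $u$, put
$$Z=\{u\le0\},\qquad M(Q)=\max_{\overline Q}u^+,\qquad M_u(R)=\max_{|x|\le R}u^+ .$$
A unit cube $I$ is *thick* if $\mathcal H(I\cap Z)\ge\varepsilon$. It is *good* if it is thick and $\sup_Iu\ge1$. Otherwise it is *rogue*.

Given a positive non-decreasing function $f$, call $u$ *$f$-oscillating* if
$$\limsup_{N\to\infty}\frac{\#\{\text{rogue cubes in }[-N,N]^d\}}{f(2N)}<1 .$$
Put
$$\Psi_f(R)=\frac{R}{1+(f(R)/R)^{1/(d-1)}}\,\log^{d/(d-1)}\Big(2+\frac{f(R)}R\Big).$$
Building on Jones and Makarov [JM], Glücksam [G1] proved the following.

* **(A)** If $f(t)\le c_0t^d$, with $c_0$ small, then every $f$-oscillating $u$ satisfies $\liminf\log M_u(R)/\Psi_f(R)>0$.
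* **(B)** Let $f$ be regularly varying of index $\alpha\le d$, with $f(t)/t^d$ non-increasing if $\alpha=d$. Then some $f$-oscillating $u$ satisfies $\limsup\log M_u(R)/\Psi_f(R)<\infty$.

In [G2], part (A) was extended to a larger class of functions, again with a small $c_0$ and an unspecified constant. For a planar square of side $N$ with an arbitrary fixed proportion of good squares (defined using area), Buhovsky, Glücksam, Logunov and Sodin [BGLS] had proved $\log M(Q)\ge c(\log N/\log\log N)^2$.

These estimates arose from a question of Weiss: how slowly can non-constant entire functions $F$ grow under a translation-invariant probability measure? The best known bounds are as follows.

* Almost surely, $\liminf\log\log M_{|F|}(R)/\log^2R>0$ [G1].
* There is a measure for which $\log\log M_{|F|}(R)\le\log^{2+o(1)}R$ almost surely [BGLS].

Ivrii and Kreitner [IK] recently found an integral test for the analogous problem in the hyperbolic disc, where the growth mechanism is different.

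### 1.2. New results

Consider finitely many point masses, called *piles*. A *move* carries a pile of mass $m$ along a segment of length $\ell$, at cost $\ell\,m^{1-1/d}$. Piles at the same point may be united for free, and piles are never split. A *plan* is a finite sequence of these operations. This is Gilbert's branched transport at the critical exponent; see [BCM].

Cut $[0,1]^d$ into $K^d$ equal cells, and put mass $K^{-d}$ at the centre of each. Let $W(K)$ be the infimum of the costs of plans that gather all the mass at the centre of $[0,1]^d$.

Let $\omega_k$ be the volume of the unit ball of $\mathbb R^k$. Let $\nu^2$, with $\nu>0$, be the first Dirichlet eigenvalue of the unit ball of $\mathbb R^{d-1}$. Define
$$\kappa=\kappa_d=\inf_{K\ge2}\frac{W(K)}{\log K},\qquad \Lambda=\nu\,\omega_{d-1}^{1/(d-1)},\qquad \Theta_d=\Lambda\Big(\frac{\kappa_d}{d-1}\Big)^{d/(d-1)} .$$
We do not know $\kappa_d$ in closed form, but we show that
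$$\frac{d-1}{d}\,\omega_d^{-1/d}\le\kappa_d\le\frac{\sqrt d}{2\log2}.\tag{1}$$
In particular, $\Theta_2=\pi\kappa_2^2\ge1/4$. Note that $\Theta_d$ does not depend on $\varepsilon$.

Let $\mathcal T(N,a)$ be the infimum of $\log M([0,N)^d)$ over all $u$ that are subharmonic near $[0,N]^d$ and have at most $a$ rogue cubes there.

**Theorem 1.** *Consider a sequence of pairs $(N,a)$ with $0<a<N^d$, and put $\eta=-\log(1-a/N^d)$. If $a/N\to\infty$ and $\eta=o(\log N)$, then*
$$\mathcal T(N,a)=(\Theta_d+o(1))\,\frac{\log^{d/(d-1)}(a/N)}{\eta^{1/(d-1)}} .$$

For example, in the plane a proportion $\beta$ of good squares gives the minimal growth $(\pi\kappa_2^2+o(1))\log^2N/\log(1/\beta)$. This holds for every fixed $\beta\in(0,1)$, and also when $\beta=N^{-o(1)}\to0$.

The next theorem gives the best constants in (A) and (B).

**Theorem 2.** *Let $f$ be as in (B), with $f(t)/t\to\infty$ and $\theta:=\lim f(t)/t^d<1$. Then, with infima over all $f$-oscillating $u$,*
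$$\inf_u\liminf_{R\to\infty}\frac{\log M_u(R)}{\Psi_f(R)}=\Theta_dJ_A^{1/(d-1)},\qquad \inf_u\limsup_{R\to\infty}\frac{\log M_u(R)}{\Psi_f(R)}=\Theta_dJ_B^{1/(d-1)} .$$
*If $\theta>0$, then $J_A=J_B=\theta/\log\frac1{1-\theta}$. If $\theta=0$, then*
$$J_A=\sup_{s>0}\frac{|B(0,1)\cap[-s/2,s/2]^d|}{s^\alpha},\qquad J_B=\int_{[-1/2,1/2]^d}|x|^{\alpha-d}\,dx .$$

We do not treat the range $f(t)=O(t)$, where the minimal growth is simply exponential.

The last theorem closes the gap in Weiss's question.

**Theorem 3.** *Let $\Phi:[1,\infty)\to(0,\infty)$ be non-decreasing. There is a translation-invariant probability measure on the non-constant entire functions, with $\log\log M_{|F|}(R)=O_F(\Phi(R))$ almost surely, if and only if*
$$\int_1^\infty\frac{\log R}{\Phi(R)}\,\frac{dR}R<\infty .\tag{2}$$

Thus the rate $\log^2R\,\log\log R$ is impossible, while $\log^2R\,(\log\log R)^{1+\delta}$ is possible for every $\delta>0$.

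**Method and credits.** The main new step is Proposition 4, which turns a subharmonic function into a transport plan with asymptotically no loss. It replaces the stopping-time argument of [JM, G1].

Climbing from one level set to the next is Domar's idea [D]. Lemma 2 is an estimate of Carleman type (compare [FH]), proved with Agmon's exponential weights. Trees of tubes appear in [JM, G1]; we optimise their shape and widths. The logarithmic divergence of critical branched transport is known; see [Be]. A condition of the shape (2) occurs in the small-scale results of [JM]. The sufficiency of (2) uses an entire function constructed in [BGLS].

## 2. Three lemmas

**Lemma 1.** *The bounds (1) hold. Moreover, $n$ unit masses in a closed cube of side $N$, possibly already united into piles, can be gathered at its centre at cost at most $C_dNn^{1-1/d}\log(2n)$. If they all lie on its boundary, the logarithm can be omitted.*

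*Proof.* Straight moves to the centre give $W(2)\le\sqrt d/2$. Gathering first within each cell gives $W(KK')\le W(K)+W(K')$. Hence $\kappa\ge\liminf_{K\to\infty}W(K)/\log K$.

Take a plan as in the definition of $W(K)$, and let $c$ be the centre of the cube. For $z\in[0,1]^d$, the path of the mass from the cell containing $z$ satisfies
$$\int\frac{|dy|}{|y-z|}\ge\log\frac{K|z-c|}{\sqrt d}.$$
Integrate in $z$. A move of mass $m$ is used by a set $S$ of points $z$ of volume $m$. By rearrangement,
$$\int_S\frac{dz}{|y-z|}\le\frac d{d-1}\,\omega_d^{1/d}m^{1-1/d}.$$
Therefore $\log K-C_d\le\frac d{d-1}\omega_d^{1/d}W(K)$, and (1) follows.

For the second assertion, subdivide the cube dyadically, and take the least $i_0$ with $2^{i_0}\ge n^{1/d}$. Move each pile to the centre of a subcube of generation $i_0$ containing it. This costs at most $C_dN2^{-i_0}n$.

Then repeatedly unite the piles and move them to the centres of the parent cubes. If $k_i$ cubes of generation $i$ are occupied, Hölder's inequality bounds the cost of that step by $C_dN2^{-i}k_i^{1/d}n^{1-1/d}$. In general $k_i\le2^{id}$, and in the boundary case $k_i\le2d\,2^{i(d-1)}$. Summing over $i\le i_0$ gives both bounds. ∎

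**Lemma 2.** *For each $\sigma>0$ and all $h\ge h_0(d,\sigma)$, the following holds. If $v$ is subharmonic in $B(x,r)$, with $0\le v\le e^h$ and $v(x)\ge1$, then*
$$|\{v>0\}|\ge(1-\sigma)(\Lambda/h)^{d-1}r^d .$$

*Proof.* Assume the ball is $B(0,1)$. Put $V=|\{v>0\}|>0$, and fix a small $s>0$. Constants may depend on $d$ and $s$.

The Faber–Krahn inequality in $\mathbb R^{d-1}$ says that $\int|\nabla g|^2\ge\Lambda^2A^{-2/(d-1)}\int g^2$ whenever $g\in H^1$ vanishes off a set of measure at most $A$. On the unit sphere, take smooth functions $\chi_i$ with $\sum\chi_i^2=1$, supported in almost isometric charts. Apply Faber–Krahn to each $\chi_ig$ and use the identity
$$\sum|\nabla(\chi_ig)|^2=|\nabla g|^2+g^2\sum|\nabla\chi_i|^2 .$$
After scaling, on every sphere of radius $t\in[s,1]$ we obtain
$$(1-s)\int|\nabla_{\rm tan}g|^2\ge\Big(\big[(1-s)\Lambda A^{-1/(d-1)}-C\big]^+\Big)^2\int g^2\tag{3}$$
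whenever $g\in H^1$ vanishes off a set of area at most $A$.

Let $A(t)$ be the area of $\{v>0,\ |x|=t\}$. Put
$$q(t)=\big[(1-s)\Lambda(A(t)+sV)^{-1/(d-1)}-C\big]^+\quad\text{for }s\le t\le1-s,$$
and $q=0$ elsewhere. Let $\phi(t)=\int_0^tq$. Let $\psi(x)=e^{-\phi(|x|)}\zeta(|x|)$, where $\zeta$ is a smooth cutoff equal to 1 on $[0,1-s]$ and to 0 near 1. Put $g=\psi v$.

Bounded subharmonic functions belong to $H^1_{\rm loc}$. Testing $\Delta v\ge0$ against $\psi^2v$ gives
$$\int|\nabla g|^2\le\int v^2|\nabla\psi|^2\le\int q(|x|)^2g^2+Ce^{2h-2\phi(1)} .$$
On the other hand, (3) and the Poincaré inequality in the ball give
$$\int|\nabla g|^2\ge\int q(|x|)^2g^2+c\int g^2 .$$
Since $\int g^2\ge\int_{B(0,s)}v^2\ge|B(0,s)|$, it follows that $\phi(1)\le h+C$. Jensen's inequality gives
$$\phi(1)\ge(1-s)(1-2s)^{d/(d-1)}\Lambda\big((1+s)V\big)^{-1/(d-1)}-C .$$
Choose $s$ small and then $h_0$ large. ∎

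**Lemma 3.** *Given $h,\sigma>0$, there is $D=D(d,\varepsilon,h,\sigma)$ with the following property. Let $u$ be subharmonic near the closure of a lattice cube $Q$, at most $a$ of whose unit cubes are not thick. Then there is a Borel set $F$ with $|F|\le(1+\sigma)a$ such that*
$$u(z)\le e^{-h}\sup_{B(z,D)}u^+\qquad\text{whenever }z\notin F\text{ and }B(z,D)\subset Q .$$

*Proof.* Let $E$ be the union of the non-thick unit cubes of $Q$. Suppose $\rho\ge\sqrt d$ and $B(z,4\rho)\subset Q$. Put $\beta(z,\rho)=|B(z,\rho)\setminus E|/|B(z,\rho)|$. We claim that
$$\sup_{B(z,\rho)}u^+\le e^{-c_1\beta(z,\rho)}\sup_{B(z,4\rho)}u^+,\qquad c_1=c_1(d,\varepsilon)>0.\tag{4}$$

By Frostman's lemma [M, Theorem 8.8], each thick cube $I$ carries a measure $\mu_I$ of mass $c_d\varepsilon$, compactly supported in $I\cap Z$, with $\mu_I(B(x,t))\le t^{d-1}$. Put $\mu=\rho^{-1}\sum\mu_I$, summing over the thick cubes that meet $B(z,\rho)$. Then $\mu$ is supported in $\overline B(z,2\rho)$ and has mass at least $c\beta(z,\rho)\rho^{d-1}$. Also $\mu(B(x,t))\le Ct^{d-1}$ for all $x$ and $t$.

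Let $P$ be the Green potential of $\mu$ in $B(z,4\rho)$. Then
$$P(x)\le C\int_0^{8\rho}\mu(B(x,t))\,t^{1-d}\,dt\le C'\rho$$
throughout that ball, and $P\ge c\beta(z,\rho)\rho$ on $B(z,\rho)$. The maximum principle off the support of $\mu$ gives
$$u^+\le\Big(1-\frac P{C'\rho}\Big)\sup_{B(z,4\rho)}u^+ .$$
This proves (4).

Now put $\rho_i=4^i\sqrt d$ and $D=\rho_k$, where $k$ satisfies $c_1k\sigma/(1+\sigma)\ge h$. The function $\frac1k\sum_{i=0}^{k-1}(1-\beta(z,\rho_i))$ is the convolution of $1_E$ with a probability density. Let $F$ be the set where it is at least $1/(1+\sigma)$. By Chebyshev's inequality, $|F|\le(1+\sigma)a$. Off $F$ we have $c_1\sum_{i<k}\beta(z,\rho_i)\ge h$, and iterating (4) finishes the proof. ∎

## 3. From a subharmonic function to a transport plan

**Proposition 4.** *Let $u$ be subharmonic near the closure of a lattice cube $Q$, at most $a$ of whose unit cubes are not thick. Let $x_1,\dots,x_n\in\overline Q$ satisfy $u(x_i)>0$, and put $\Sigma=\sum_i\log(M(Q)/u(x_i))$. For each $\sigma>0$, unit masses at the points $x_i$ can be carried to $\partial Q$ at cost at most*
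$$(1+\sigma)\,a^{1/d}(\Sigma/\Lambda)^{1-1/d}+C\big(\Sigma+n+a^{1/d}n^{1-1/d}\log(2n)\big),$$
*where $C=C(d,\varepsilon,\sigma)$.*

*Proof.* It suffices to obtain the factor $1+C_d\sigma$ for $\sigma<1/2$. Fix $h\ge\max(h_0,1/\sigma)$. Take $D$ and $F$ from Lemma 3, with $h+1$ in place of $h$. For $k\in\mathbb Z$, put
$$t_k=e^{kh+y},\qquad S_k=\{z\in F\cap Q:\ t_k/e<u(z)<t_{k+1}\}.$$
On average over $y\in[0,h)$, a point of $F$ belongs to at most $1+1/h$ of these sets. So we can fix $y$ such that
$$\sum_k|S_k|\le(1+\sigma)^2a .\tag{5}$$

The sets $X_k=\partial Q\cup\{x\in\overline Q:u(x)\ge t_k\}$ are compact, since $u$ is upper semicontinuous. For very negative $k$, all the masses lie in $X_k$. For $t_k>M(Q)$, we have $X_k=\partial Q$. Stage $k$ of our plan takes the piles from $X_k$ to $X_{k+1}$.

*Description of stage $k$.* Put $r(p)=\operatorname{dist}(p,X_{k+1})$. Call a pile at $p\in X_k$ *far* if $r(p)\ge D/\sigma$, and for such a pile put $B_p=B(p,(1-\sigma)r(p))$.

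For a far pile, $u(p)\ge t_k$, and $u<t_{k+1}$ on $B(p,r(p))\subset Q$. Apply Lemma 2, with $h+1$ in place of $h$, to $v=(eu/t_k-1)^+$ in $B_p$. Each $z\in B_p$ has $B(z,D)\subset B(p,r(p))$, so Lemma 3 gives $B_p\cap\{v>0\}\subset S_k$. Therefore
$$r(p)^d\le\Gamma\,|B_p\cap S_k|,\qquad \Gamma=(1-\sigma)^{-d-1}\Big(\frac{h+1}\Lambda\Big)^{d-1}.\tag{6}$$

The stage consists of two steps.

1. *Merge.* While there are two far piles whose balls $B_p$ intersect, choose such a pair at the least distance. Move the lighter pile onto the heavier one and unite them. Ties are broken arbitrarily.
2. *Advance.* Move every pile to a nearest point of $X_{k+1}$.

*Cost of the advances.* The mass starting at $x_i$ can move only in stages with $t_{k+1}>u(x_i)$ and $t_k\le M(Q)$. There are at most $h^{-1}\log(M(Q)/u(x_i))+2$ such stages. So the masses of all advances of positive length sum to at most $\Sigma/h+2n$. In particular, the advances of piles that are not far cost at most $C(\Sigma+n)$.

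After merging, the balls of the far piles in a given stage are disjoint. By (5) and (6), the lengths of all their advances satisfy $\sum r^d\le\Gamma(1+\sigma)^2a$. By Hölder's inequality, these advances cost at most
$$\big(\Gamma(1+\sigma)^2a\big)^{1/d}\Big(\frac\Sigma h+2n\Big)^{1-1/d}\le(1+C_d\sigma)\,a^{1/d}(\Sigma/\Lambda)^{1-1/d}+Ca^{1/d}n^{1-1/d}.$$

*Cost of the merges.* There are fewer than $n$ merges in all. We bound their masses and their lengths separately.

Fix $\mu>0$. The sum of $\min(m,\mu)$ over the masses $m$ of all piles starts at most $n$ and never increases. It drops by $\mu$ whenever a merge moves a mass of at least $\mu$. Hence the $i$-th largest mass moved in a merge is at most $n/i$.

Next, suppose a merge in stage $k$ moves a pile from $p$ to $q$, with $|p-q|\ge\rho>0$. Since $r$ is 1-Lipschitz,
$$|p-q|<(1-\sigma)\big(2r(p)+|p-q|\big).$$
So $B_p$ has radius at least $\sigma\rho/2$.

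Any other far pile present at that moment, say at $p'$, satisfies $|p-p'|\ge\sigma\rho/2$. Indeed, either $B_p\cap B_{p'}=\emptyset$, or $|p-p'|\ge\rho$ by the choice of the pair. Merging creates no new positions. Hence the balls $B(p,\sigma\rho/4)$ around the starting points of all such merges in stage $k$ are disjoint.

These balls lie in the union of the balls $B_p$ present at the beginning of the stage. By the Vitali covering lemma and (6), that union has volume at most $3^d\omega_d\Gamma|S_k|$. Summing over $k$, at most $Ca/\rho^d$ merges have length at least $\rho$. So the $i$-th longest merge has length at most $(Ca/i)^{1/d}$.

By the rearrangement inequality, all merges together cost at most
$$\sum_{i\le n}(Ca/i)^{1/d}(n/i)^{1-1/d}\le C'a^{1/d}n^{1-1/d}\log(2n).\qquad∎$$

**Corollary 5.** *Consider a sequence of lattice cubes $Q$ of side $N$ and functions $u$ subharmonic near $\overline Q$, with $\varepsilon$ fixed. Let $\delta\to0$, $T\ge1$ and $N/T\to\infty$. Suppose that at most $\delta N^d$ unit cubes of $Q$ are not thick. Suppose also that a family $\mathcal G$ of $(1-o(1))N^d$ unit cubes of $Q$ satisfies*
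$$\sum_{I\in\mathcal G}\log\frac{M(Q)}{M(I)}\le TN^d .$$
*Then*
$$\delta^{1/d}(T/\Lambda)^{1-1/d}\ge(\kappa-o(1))\log(N/T).$$

*Proof.* Put $s=\lceil T\rceil$ and $K=\lfloor N/s\rfloor$. Take a lattice cube $Q'\subset Q$ of side $Ks\sim N$, and cut it into $K^d$ cells of side $s$.

By Chebyshev's inequality, there is $\zeta\to0$ such that all but $\zeta K^d$ cells contain at least $(1-\zeta)s^d$ members of $\mathcal G$. In the closure of each such cell, choose a point $x_i$ where $u$ is maximal. Then
$$\sum_i\log\frac{M(Q')}{u(x_i)}\le(1+o(1))TK^d .$$

Put a unit mass at the centre of every cell. By scaling, gathering these masses at the centre of $Q'$ costs at least $(\kappa-o(1))NK^{d-1}\log K$.

One way to gather them is as follows. Move the masses of the chosen cells to the points $x_i$, at cost $O(NK^{d-1})$. Carry them to $\partial Q'$ by Proposition 4. Then carry them to the centre by Lemma 1, at cost $O(NK^{d-1})$. Finally, gather the remaining $o(K^d)$ masses by Lemma 1, at cost $o(NK^{d-1}\log K)$.

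Since $TK\le N$ and $\delta\to0$, the total cost is at most
$$NK^{d-1}\Big((1+\sigma+o(1))\,\delta^{1/d}(T/\Lambda)^{1-1/d}+o(\log K)\Big).$$
Here $\sigma>0$ is arbitrary and $\log K\sim\log(N/T)$, so the claim follows. ∎

## 4. The lower bound in Theorem 1

Put
$$L=\frac{\log(a/N)}{d-1},\qquad T_0=\Lambda(\kappa L)^{d/(d-1)}\eta^{-1/(d-1)} .$$
Theorem 1 asserts that $\mathcal T(N,a)\sim T_0$. Passing to subsequences, we may assume that either $\eta\to0$ or $\inf\eta>0$. In the second case, $L=\log N+O(1)$. In both cases $L\to\infty$, $\eta=o(L)$, and
$$\log\big(N\eta^{1/(d-1)}\big)=L+O(\log L).\tag{7}$$

### 4.1. The case $\eta\to0$

Suppose that along a subsequence there are admissible functions with $\log M(Q)\le T:=\tau T_0$, where $0<\tau<1$. Apply Corollary 5 to the family of good cubes, with $\delta=a/N^d\sim\eta$. By (7), $\log(N/T)\sim L$. We obtain $\tau^{1-1/d}\kappa L\ge(\kappa-o(1))L$, a contradiction.

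### 4.2. The case $\inf\eta>0$

We first record how thickness passes to larger scales. Fix a family of good unit cubes. For a dyadic cube $R$ of side at least 1, put
$$\chi(R)=\ell(R)^{1-d}\min\sum\ell(R_i)^{d-1}.$$
The minimum is over covers of the members of the family lying in $R$ by dyadic subcubes of $R$ of side at least 1.

On unit cubes, $\chi$ is the indicator of the family. For larger cubes,
$$\chi(R)=\min\big(1,\ 2\times\text{the average of }\chi\text{ over the children of }R\big).\tag{8}$$
The quantity $\mathcal H(Z\cap R)/\ell(R)^{d-1}$ satisfies the same recursion. By induction,
$$\mathcal H(Z\cap R)\ge\varepsilon\chi(R)\,\ell(R)^{d-1}.\tag{9}$$

Let $G(Q)$ denote the number of good cubes in $Q$.

**Lemma 6.** *Fix $0<\tau<1$. For $p>0$, put*
$$\gamma=\tau d\kappa\Big(\frac{p\Lambda}{d-1}\Big)^{1-1/d},\qquad b=2^{\lceil\log^2p\rceil}.$$
*If $p\le p_0(d,\varepsilon,\tau)$, then*
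$$G(Q)\le M(Q)^p\,\ell(Q)^{d-\gamma}$$
*for every lattice cube $Q$ of side $b^i$, $i\ge0$, and every $u$ subharmonic near $\overline Q$.*

*Proof.* The case $i=0$ is clear. If the lemma fails, take a sequence $p\to0$ and, for each $p$, a counterexample with minimal $i$. Translate it so that $Q=[0,b^i)^d$. Put $\ell=b^{i-1}$ and $\beta=\gamma\log b$. Then $\beta\to0$ and $p=o(\beta)$.

For each of the $b^d$ dyadic subcubes $R$ of side $\ell$, put
$$z(R)=\frac{G(R)}{M(Q)^p\,\ell^{d-\gamma}}.$$
By minimality of $i$, and because $Q$ is a counterexample,
$$z(R)\le\Big(\frac{M(R)}{M(Q)}\Big)^p\le1,\qquad b^{-d}\sum_R(1-z(R))\le1-b^{-\gamma}\le\beta .\tag{10}$$

Let $R'\subset R$ be dyadic, with $b^k\le\ell(R')<b^{k+1}$ and $k\ge0$. Split it into cubes of side $b^k$ and use minimality again. For small $p$, this gives
$$G(R')\le b^\gamma M(Q)^p\ell(R')^{d-\gamma}\le2M(Q)^p\,\ell^{1-\gamma}\,\ell(R')^{d-1}.$$
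Summing over a cover gives $z(R)\le2\chi(R)$, where $\chi$ refers to the family of all good cubes.

Fix $0<\sigma<\min(1/2,1-\tau)$. Let $\delta$ be the proportion of cubes $R$ with $z(R)<\sigma$. By (9), all the other cubes $R$ become thick unit cubes for the function $u(\ell\,\cdot)$, with $\varepsilon\sigma/2$ in place of $\varepsilon$.

Let $\mathcal G=\{R:z(R)\ge1-\sigma\}$. By (10), it has $(1-o(1))b^d$ members. Put
$$T=1+b^{-d}\sum_{R\in\mathcal G}\log\frac{M(Q)}{M(R)} .$$
Since $1-z\ge z\log(1/z)$, the inequalities (10) give
$$(1-\sigma)\big(\delta+p(T-1)\big)\le\beta .$$
Thus $\delta\to0$ and eventually $T\le1/p$, so $\log(b/T)\sim\log b$. The weighted arithmetic–geometric mean inequality and Corollary 5, applied to $u(\ell\,\cdot)$, now give
$$\frac\beta{1-\sigma}+p\ \ge\ \delta+pT\ \ge\ d\,\delta^{1/d}\Big(\frac{pT}{d-1}\Big)^{1-1/d}\ \ge\ (1-o(1))\frac\beta\tau .$$
This contradicts $\tau<1-\sigma$. ∎

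Now let $Q=[0,N)^d$ have at most $a$ rogue cubes, and take $p=(d-1)\eta/T_0$. Then $p\asymp(\eta/L)^{d/(d-1)}\to0$, $\gamma=\tau d\eta/L$ and $\log b=O(\log^2L)$.

Choose $\ell=b^i\in(N/b^2,N/b]$, so that $\log\ell\sim L$. Cover $Q$ by $\lceil N/\ell\rceil^d$ lattice subcubes of side $\ell$, allowing overlaps. Lemma 6 gives
$$e^{-\eta}N^d\le G(Q)\le(1+o(1))N^dM(Q)^p\ell^{-\gamma}.$$
Hence
$$\log M(Q)\ge\frac{\tau d-1-o(1)}{d-1}\,T_0 .$$
Letting $\tau\to1$ completes the proof of the lower bound.

## 5. The upper bound in Theorem 1

### 5.1. Chains of tubes

Fix $A\ge2$. A *tube* is an oriented segment $[p,q]$ together with a radius $w>0$, where $|q-p|>2Aw$. Its *body* is the union of $\overline B(p,2Aw)$ and the closed cylinder of radius $w$ with axis $[p,q]$. Its *end disc* is the face of this cylinder at $q$.

A *chain* is a sequence of tubes, either finite or tending to infinity, such that
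$$|q_i-p_{i+1}|+w_i<Aw_{i+1}.$$

**Lemma 7.** *There is $C_A=C(d,A)>0$ with the following property. Give each tube the weight $\nu|q-p|/w+C_A$. For every chain, there are functions $v_i\ge0$ such that:*

* *$v_i$ vanishes off the $i$-th body, and $\log v_i$ is at most the total weight of the first $i$ tubes;*
* *$v_1\ge1$ on $B(p_1,Aw_1)$;*
* *$\max_iv_i$ is subharmonic off the last end disc, and everywhere if the chain is infinite.*

*Proof.* Write points as $(t,y)\in\mathbb R\times\mathbb R^{d-1}$. Let $\varphi$ be the first Dirichlet eigenfunction of $\{|y|<1\}$, with maximum 1. The function $(e^{\nu t}\varphi(y)-1)^+$, extended by zero, is subharmonic in $\mathbb R^d$.

Replace it in $B(0,2A)$ by its Poisson integral, which is positive there, and multiply by a large constant. We obtain a subharmonic function $U\ge0$, supported in $\overline B(0,2A)\cup\{t\ge0,\ |y|\le1\}$. It satisfies $U\ge1$ on $B(0,A)$ and $U\le e^{C_A+\nu t^+}$ everywhere.

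For the $i$-th tube, use coordinates with origin $p_i$ and with the $t$-axis pointing to $q_i$. Let $\log c_i$ be the total weight of the preceding tubes. Put $v_i=c_iU(t/w_i,y/w_i)$ for $t<|q_i-p_i|$, and $v_i=0$ otherwise.

Then $v_i\le c_{i+1}$, and $v_i$ is subharmonic off its end disc. That disc lies in the open ball $B(p_{i+1},Aw_{i+1})$, where $v_{i+1}\ge c_{i+1}$. Near a point outside the last end disc, we may therefore drop from the maximum every $v_i$ whose end disc contains that point. What remains is locally a finite maximum of subharmonic functions. ∎

### 5.2. The construction

Fix a small $\sigma>0$. Choose $K$ and a plan as in the definition of $W(K)$, with cost $W\le(1+\sigma)\kappa\log K$. By projection, we may assume that the plan stays in the convex hull of the cell centres. Discard moves of length zero.

Let $|e|$ and $m_e$ be the length and mass of a move $e$. For a cell $y$, put
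$$X(y)=\sum|e|\,m_e^{-1/d},$$
summing over the moves that carry the mass of $y$. The average of $X$ over all cells is $W$. Put $A_0=\max X/W$ and $A=2A_0$. Implicit constants in this section may depend on these choices and on $\varepsilon$.

Define $\xi$ and $\delta$ by
$$\delta=\omega_{d-1}\xi^{d-1}W=(1-\sigma)\,\frac{\eta\log K}L .$$
Then $\xi\to0$. Put $\ell_i=NK^{-i}$, and let $n$ be the largest integer with $\xi\ell_n\ge\sqrt L$. By (7),
$$n\sim L/\log K,\qquad n\delta\sim(1-\sigma)\eta .$$

Subdivide $Q=[0,N)^d$ repeatedly into $K^d$ equal parts. A cube of generation $i$ is described by a sequence of cells $y_1,\dots,y_i$, its *digits*. Call the cube *late* if
$$X(y_1)+\dots+X(y_k)>(k+\sigma n)W\quad\text{for some }k\le i .$$
By Hoeffding's inequality, the proportion of late cubes in any generation $i\le n$ is at most
$$\pi_n=n\exp(-2\sigma^2n/A_0^2).$$

*Wide tubes.* In each cube of generation $0\le i<n$, place a scaled copy of the plan. Turn the move $e$ into a tube of radius $\xi\ell_im_e^{1/d}$. If the cube is late, multiply this radius by $A_0$. Add one *exit tube* from the centre of $Q$, parallel to an axis, of length $N$ and radius $\xi N$. All these radii tend to infinity.

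*Thin tubes.* Consider the axis-parallel lines through the centres of the unit cubes. Fix $w_0<1/(4A)$ so small that their $2Aw_0$-neighbourhood has volume at most $1-\varepsilon$ in each unit cube.

For a unit cube $I\subset Q$, let $R$ be the cube of generation $n$ containing its centre. Join the centre of $I$ to the centre of the unit cube that contains the centre of $R$. Use at most $d$ axis-parallel tubes of radius $w_0$.

*Chains.* Continue from the centre of $R$ along the plans in its successive ancestors, and finish with the exit tube. The radius of each wide tube is at most $A_0$ times that of the next. So for large $N$ we have obtained a chain for each $I$.

Let $u$ be the maximum of the functions given by Lemma 7 for all these chains. It is subharmonic near $\overline Q$, and it is at least 1 at the centre of every unit cube of $Q$. By the choice of $w_0$, every unit cube of $Q$ that meets no wide body is good.

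### 5.3. Growth

Passing through the plan of one cube, starting from the digit $y$, has weight $\nu X(y)/\xi+O(1)$ if the cube is not late. If it is late, the weight is at most $\nu W/\xi+O(1)$.

Consider the first late cube, if any, in the ancestry of a cube of generation $n$. By the definition of lateness, the wide tubes of the corresponding chain have total weight at most
$$\frac\nu\xi\big((1+\sigma)nW+O(1)\big)+O(n).$$
The thin tubes add $O(\ell_n)=O(\sqrt L/\xi)$. Substituting the values of $n$ and $\xi$, we get, for large $N$,
$$\log M(Q)\le(1+\sigma+o(1))\frac{\nu nW}\xi\le(1+C_d\sigma)\,T_0 .\tag{11}$$

### 5.4. The number of rogue cubes

Let $x$ be uniformly distributed in $Q$. Its digits are independent. Let $m$ be the least integer with $K^{-m}\le\xi^2$.

For $0\le i<n$, define an event $\mathcal A_i$ as follows. Take the wide bodies placed in the generation-$i$ cube containing $x$, with their radii *not* multiplied by $A_0$. For $i=0$, include the exit tube. The event $\mathcal A_i$ is that one of these bodies comes within distance $\sqrt d$ of the generation-$(i+m)$ cube containing $x$.

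This event depends only on the digits $i+1,\dots,i+m$. Since $1+\ell_{i+m}=o(\xi\ell_i)$, for $i\ge1$ we have
$$\mathbb P(\mathcal A_i)\le(1+o(1))\sum_e\omega_{d-1}|e|\big(\xi m_e^{1/d}\big)^{d-1}+O(\xi^d)=(1+o(1))\delta .$$
Similarly, $\mathbb P(\mathcal A_0)=O(\delta)$.

*If $\eta\to0$,* simply add the volumes, including those of the widened tubes. The proportion of rogue cubes is at most
$$(1+o(1))(1+A_0^{d-1}\pi_n)\,n\delta=(1-\sigma+o(1))\eta<1-e^{-\eta}.$$

*If $\inf\eta>0$,* use the Lovász local lemma [AS, Lemma 5.1.1]. It gives $\mathbb P(\bigcap\mathcal A_i^c)\ge\prod(1-s_i)$, provided that $0\le s_i<1$ and
$$\mathbb P(\mathcal A_i)\le s_i\prod_{0<|k-i|<m}(1-s_k).$$
Since $m\delta\to0$, we may take $s_i=(1+\sigma)\mathbb P(\mathcal A_i)$.

Apart from the exit tube, the $\sqrt d$-neighbourhood of each wide body lies inside the cube in which it was placed. So if no $\mathcal A_i$ occurs and the generation-$n$ cube of $x$ is not late, then $x$ lies in a good cube. The proportion of good cubes is therefore at least
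$$\exp\big(-(1-\sigma^2+o(1))\eta\big)-\pi_n>e^{-\eta},$$
where we used $\eta=o(n)$.

In both cases there are at most $a$ rogue cubes for large $N$. Letting $\sigma\to0$ in (11) completes the proof of Theorem 1. ∎

## 6. Proof of Theorem 2

We use the standard uniform convergence theorem, Potter bounds and Karamata theorem for regularly varying functions [BGT, §1.5]. Our assumptions imply $\alpha\ge1$. The function $\Psi=\Psi_f$ is regularly varying of index $(d-\alpha)/(d-1)$. It is asymptotic to a non-decreasing function tending to infinity.

### 6.1. Lower bounds

If $\theta>0$, apply Theorem 1 to $[-N,N)^d$ with $N=\lfloor R/\sqrt d\rfloor$.

Suppose $\theta=0$. Theorem 1 has the following consequence for each fixed $\beta>0$. If a lattice cube $P$ has side comparable to $R$ and $\log M(P)\le(\beta+o(1))\Psi(R)$, then its proportion of rogue cubes is at least
$$\big((\Theta_d/\beta)^{d-1}-o(1)\big)\,f(R)/R^d .\tag{12}$$

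First assume that $\log M_u(R)\le\beta\Psi(R)$ along a sequence $R\to\infty$. Approximate $B(0,R)\cap[-sR/2,sR/2]^d$ from inside by disjoint lattice cubes of side $\lfloor R/k\rfloor$. Sum (12), and let $R\to\infty$ and then $k\to\infty$. This gives
$$(\Theta_d/\beta)^{d-1}\,|B(0,1)\cap[-s/2,s/2]^d|\le s^\alpha .$$
Hence $\beta\ge\Theta_dJ_A^{1/(d-1)}$.

Now assume that $\log M_u(R)\le\beta\Psi(R)$ for all large $R$. For $R$ divisible by $2k$, cut $[-R/2,R/2)^d$ into $k^d$ equal cubes $P$. Put $\rho_P=\sup_P|x|/R$. Apply (12) with $\beta\rho_P^{(d-\alpha)/(d-1)}$ in place of $\beta$. Summing gives
$$(\Theta_d/\beta)^{d-1}k^{-d}\sum_P\rho_P^{\alpha-d}\le1 .$$
Letting $k\to\infty$ gives $\beta\ge\Theta_dJ_B^{1/(d-1)}$.

### 6.2. Upper bounds

Fix a small $\sigma$ and a large $k$. For $l\ge l_0$, with $l_0$ large, cut the shell
$$[-2^{l+1},2^{l+1})^d\setminus[-2^l,2^l)^d$$
into dyadic cubes $P$ of side $2^{l-k}$. Let $x_P$ be the centre of $P$, and let $r_P=\operatorname{dist}(0,P)$.

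In each $P$, perform the construction of §5, without the exit tube, with permitted rogue proportion $\delta_P\asymp f(r_P)/r_P^d$. The numbers $\delta_P$ are specified below. All the bodies lie in $P$.

Continue each chain of $P$ along the segments $[x_P,2x_P]$, $[2x_P,4x_P]$, and so on. Call these tubes *trunks*. A trunk starting in shell $l$ receives the radius
$$w_l=\Big(\frac{f(2^l)}{2^l\sqrt{L_l}}\Big)^{1/(d-1)},\qquad L_l=\log\frac{f(2^l)}{2^l}.$$
We have $w_l\to\infty$, $w_l=o(2^l)$ and $\lim w_{l+1}/w_l\ge1$. The radii used inside a cube of shell $l$ are $o(w_l)$. So we obtain infinite chains, and the chains of $P$ avoid $B(0,r_P)$. The maximum $u$ of all the resulting functions is locally a finite maximum, hence subharmonic in $\mathbb R^d$.

The dilate $2P$ is a cube of the next shell, so only boundedly many distinct trunks start in each shell. The number of unit cubes of $[-N,N]^d$ met by trunks is therefore
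$$O\Big(\sum_{2^l\le N}f(2^l)/\sqrt{L_l}\Big)=o(f(N)).$$

The trunks of a chain that start in shells with $2^l\le R$ have total weight $O(\sum_{2^l\le R}2^l/w_l)$. This is $o(\Psi(R))$. Indeed, if $\alpha<d$, the sum is comparable to its last term. If $\alpha=d$, it is at most $C\log R$ times its last term, while $L_l\asymp l$ and $1+\frac1{2(d-1)}<\frac d{d-1}$.

Thus the trunks are negligible both for the growth and for the rogue count. It remains to choose the $\delta_P$.

*The case $\theta>0$.* Take $\delta_P=\theta'\in(0,\theta)$. For large $k$, the function $u$ is $f$-oscillating. By (11),
$$\limsup\frac{\log M_u(R)}{\Psi(R)}\le(1+C_d\sigma)\,\Theta_d\Big(\frac\theta{-\log(1-\theta')}\Big)^{1/(d-1)} .$$
Let $\theta'\to\theta$ and $\sigma\to0$.

*The case $\theta=0$.* Write $\delta_P=c_Pf(r_P)/r_P^d$. By (11),
$$\log M_u(R)\le(1+C_d\sigma)\,\Theta_d\max_{r_P\le R}c_P^{-1/(d-1)}\Psi(r_P)+o(\Psi(R)).\tag{13}$$

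For the upper limit, take $c_P=c<1/J_B$. Karamata's theorem gives
$$\int_{[-N,N]^d\setminus B(0,1)}f(|x|)\,|x|^{-d}\,dx\sim J_Bf(2N).$$
So the number of rogue cubes in $[-N,N]^d$ is at most $(cJ_B+O(2^{-k})+o(1))f(2N)$. For large $k$, the function $u$ is $f$-oscillating. Now let $c\to1/J_B$ and $\sigma\to0$ in (13).

For the lower limit, we may assume $\alpha<d$, since otherwise $J_A=J_B=1$. Fix $c<1/J_A$, a small $\tau>0$, and radii $R_i$ with $R_{i+1}/R_i\to\infty$ and $\tau R_{i+1}>R_i$. Put
$$c_P=\begin{cases}c\,(r_P/R_i)^{d-\alpha}&\text{if }\tau R_i\le r_P\le R_i\text{ for some }i,\\ c\,\tau^{d-\alpha}&\text{otherwise.}\end{cases}$$
By (13) and regular variation,
$$\log M_u(R_i)\le(1+C_d\sigma+o(1))\,\Theta_d\,c^{-1/(d-1)}\Psi(R_i).$$

We count the rogue cubes in $[-N,N]^d$. Cubes $P$ of the second kind contribute $O(\tau^{d-\alpha}f(N))$. Cubes of the first kind contribute only if $\tau R_i\le\sqrt d\,N$. All such indices except the largest contribute $o(f(N))$ together. The largest contributes at most
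$$(c+O(2^{-k})+o(1))\,\frac{f(R_i)}{R_i^d}\,\big|B(0,R_i)\cap[-N,N]^d\big|\le(cJ_A+O(2^{-k})+o(1))f(2N).$$
So $u$ is $f$-oscillating when $\tau$ is small and $k$ is large. Let $c\to1/J_A$ and $\sigma\to0$. ∎

## 7. Proof of Theorem 3

### 7.1. Necessity

Let $F$ be a random non-constant entire function with translation-invariant law. We show that almost surely
$$\int^\infty\frac{\log R}{\log\log M_{|F|}(R)}\,\frac{dR}R<\infty .\tag{14}$$
This implies (2).

Fix $\sigma>0$ and put $u=\log|F|$. Consider the family of unit squares $I$ with $|I\cap Z|\ge\varepsilon$ and $\sup_Iu\ge1$. All of them are good.

The open sets $\{|F|<1\}$ and $\{|F|>e\}$ are non-empty. After a dilation, which does not affect (14), and for a small $\varepsilon$, we may therefore assume that each unit square belongs to the family with probability at least $1-\sigma$.

By the ergodic theorem for $\mathbb Z^2$-actions, the density of the family in $[0,n)^2$ converges almost surely to a limit with mean at least $1-\sigma$. This limit exceeds $1/2$ on an event $\Omega$ of probability at least $1-2\sigma$.

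Define $\chi$ from this family, as in §4.2. Let $s_k=2^{2^k}$ and $Q_k=[0,s_k)^2$. Let $\bar\chi_k$ be the average of $\chi$ over the dyadic subsquares of $Q_k$ of side $s_{k-1}$.

By (8), $\chi(Q_k)\ge\bar\chi_k$. By invariance, $\mathbb E\bar\chi_k=\mathbb E\chi(Q_{k-1})$. The expectations telescope, so
$$\mathbb E\sum_{k\ge1}\big(\chi(Q_k)-\bar\chi_k\big)\le1 .$$
Also, (8) shows that $\chi(Q_k)=1$ whenever the density of the family in $Q_k$ is at least $1/2$. Hence the numbers
$$\delta_k=2(1-\bar\chi_k)+k^{-2}$$
are summable almost surely on $\Omega$.

Rescale $Q_k$ by the factor $1/s_{k-1}$, so that its side becomes $N=s_{k-1}$. By (9), each subsquare with $\chi\ge1/2$ becomes a good unit square, with $\varepsilon/2$ in place of $\varepsilon$. The proportion of the other subsquares is at most $\delta_k$. Theorem 1, with $a=\delta_kN^2$, gives
$$\log\log M_{|F|}(s_{k+1})\ge\log M(Q_k)\ge c\,4^k/\delta_k$$
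for large $k$. The part of the integral (14) over $[s_{k+1},s_{k+2}]$ is therefore $O(\delta_k)$. So (14) holds almost surely on $\Omega$. Finally, let $\sigma\to0$.

### 7.2. Sufficiency

We use the following consequence of [BGLS, Lemma 5].

> Let $e_n\downarrow0$, with $e_1<1$ and $e_{n+1}\ge e_n/3$. Put $a_0=1$, $a_n=3(1+e_n)a_{n-1}$, $S_n=[-a_n,a_n]^2$ and $V_n=(2+3e_n)a_{n-1}\{-1,0,1\}^2$. Then there is a non-constant entire function $G$ such that
> $$\log\max_{S_n}|G|\le\exp\Big(Cn+\pi\sum_{i\le n}1/e_i\Big)\qquad(n\ge1),$$
> and $|G(z+w)-G(z)|<1$ whenever $n>k\ge1$, $z\in S_k$ and $w\in V_{k+1}+\dots+V_n$.

Assume (2), and put $\phi_n=\Phi(2^{n-1})$. Then $\sum n/\phi_n<\infty$. For a small $c>0$, define
$$e_n'=c\sum_{i\ge n/2}\frac1{\phi_i},\qquad e_n=\max_{i\le n}3^{i-n}e_i' .$$
The sequence $e_n$ is summable and satisfies the hypotheses above. Also $e_n\ge cn/(2\phi_n)$. Hence $\log\max_{S_n}|G|\le e^{C\phi_n}$.

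Let $\lambda_n$ be the law of $G(\zeta+\cdot)$, with $\zeta$ uniform in $S_n$. Let $\mathcal K_m$ be the compact set of entire functions $F$ satisfying
$$M_{|F|}(2^k)\le1+\max_{S_k}|G|\quad\text{for all }k\ge m .$$

For $k<n$, the squares $w+S_k$ with $w\in V_{k+1}+\dots+V_n$ are disjoint. They fill the proportion $\prod_{k<i\le n}(1+e_i)^{-2}$ of $S_n$, and each lies in a corresponding translate of $S_{k+1}$. Moreover, $a_k\ge3^k$, and $\overline B(\zeta,2^k)\subset S_k$ for $k>n$. It follows that, for all $n$,
$$\lambda_n(\mathcal K_m)\ge1-2\sum_{i>m}e_i-2\sum_{k\ge m}(2/3)^k .$$
So $(\lambda_n)$ is tight. Any subsequential limit $\lambda$ is carried by $\bigcup_m\mathcal K_m$, where the required growth bound holds. It is translation-invariant because $a_n\to\infty$.

Finally, fix $k$ such that $G$ has oscillation at least 3 on $S_k$. For $n>k$, the closed set of functions with oscillation at least 1 on $2S_k$ has $\lambda_n$-measure at least $\prod_{i>k}(1+e_i)^{-2}>0$. So $\lambda$ gives positive mass to the invariant set of non-constant functions. Conditioning on that set gives the required measure. ∎
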